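# Recovering a potential from terminal data at any time: uniform stability and optimal fully discrete reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Zhang and Zhou reconstruct the potential in a diffusion or subdiffusion equation from terminal data with error $O(\delta^{1/3})$, provided the terminal time $T$ is large. We prove that their algorithm converges, with the same error bound, for every $T>0$. We then prove a two-sided stability estimate and construct a fully discrete iteration, both with constants independent of $T\in(0,\infty)$. For potentials in $H^s$, with any $s>0$, this iteration has error $O(\delta^{s/(s+2)}+\delta T^{-\alpha})$. We show that no method does better, in either $\delta$ or $T$.

## 1. The problem and previous results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded convex polyhedral domain, and let $0<\alpha\le1$. Let $u(t;q)$ solve
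$$
\partial_t^\alpha u-\Delta u+qu=f,\qquad u|_{\partial\Omega}=v|_{\partial\Omega},\qquad u(0)=v,
$$
where $\partial_t^\alpha$ is the Caputo derivative. Throughout, we assume
$$
v\in H^2(\Omega),\quad \min_{\overline\Omega}v>0,\quad 0\le f\in L^2(\Omega),\quad q\in Q:=\{q\in L^\infty(\Omega):0\le q\le M\}.
$$
The task is to recover $q^\dagger\in Q$ from an approximation $g_\delta$ of $g=u(T;q^\dagger)$ with noise level $\delta$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$.

**Reconstruction.** Zhang, Zhang and Zhou [1] assume in addition that $f+\Delta v-Mv\ge0$ and that the data are smoother. For sufficiently large $T$ they prove
$$\|q-q^\dagger\|\le C\|u(T;q)-g\|_{H^2}$$
[1, Theorem 3.3]. Their main result [1, Theorem 4.12] says that, again for large $T$, a fully discrete fixed point iteration converges linearly to a limit $q^*$ with
$$
\|q^*-q^\dagger\|\le C(\delta h^{-2}+h+\tau).\tag{1.1}
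$$
This gives the rate $\delta^{1/3}$. It requires $q^\dagger\in W^{1,p}$ with $p>\max(d,2)$, known boundary values of $q^\dagger$, noise in the maximum norm, and uniform meshes.

The later results that I know keep the large-time hypothesis. Wu, Yang and Zhou [2] recover both $q$ and $v$ from two observations with $L^2$ noise. For $H^s$ unknowns, $0<s\le2$, they obtain the rate $\delta^{3s/(6+4s)}$. Li, Sun and Zheng [3] extend (1.1), for large $T$, to variable order $\alpha(x)$. Both [1] and [3] interpret their experiments as showing that large $T$ is necessary.

**The continuous problem.** For $\alpha=1$ and fixed $T$, Isakov [4] proved uniqueness and Lipschitz stability in Hölder norms under monotonicity conditions. Prilepko and Kostin [5] treated the related source problem by showing that a positive operator has spectral radius below one. For subdiffusion, Kinash and Janno [6] proved uniqueness and local stability. Other local or conditional results appear in [7, 8].

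## 2. New results

Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$, with eigenfunction $\varphi>0$. Fix $\mu\in[0,\lambda)$. We use the following condition, on the true potential only:
$$
f+\Delta v-q^\dagger v+\mu v\ge0.\tag{$C_\mu$}
$$
The hypothesis of [1] implies $(C_0)$ for every $q^\dagger\in Q$. The condition $(C_\mu)$ is strictly weaker. For example, it holds with $\mu=M$ when $f=0$, $v=1$ and $M<\lambda$.

Put $\kappa=1+T^{-\alpha}$. Constants $c,C>0$ and $\theta\in(0,1)$ may depend on $\Omega,\alpha,M,v,f,\mu$, the mesh regularity and the polynomial degree. **They do not depend on $T$**, the potentials, the noise level or the step sizes.

### The forward solver

Let $X_h\subset H_0^1(\Omega)$ be the continuous piecewise linear (or multilinear) finite element space on a shape-regular mesh of size $h\le1$. Let $N\ge5$ and $\tau=T/N$. Define
$$a_q(y,\chi)=(\nabla y,\nabla\chi)+(qy,\chi),\qquad \bar\partial_\tau^\alpha y^n=\tau^{-\alpha}\sum_{j=0}^nb_jy^{n-j},\qquad\sum_j b_j\xi^j=(1-\xi)^\alpha.$$
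Let $v_h$ be either $v$ or its nodal interpolant $I_hv$. Starting from $y^0=0$, find $y^n\in X_h$ with
$$
(\bar\partial_\tau^\alpha y^n,\chi)+a_q(v_h+y^n,\chi)=(f,\chi)\qquad(\chi\in X_h).\tag{2.1}
$$
Set $U(q)=v_h+y^N$ and $D(q)=\bar\partial_\tau^\alpha y^N$. For $v_h=I_hv$ this is the scheme of [1]. As there, integrals are evaluated exactly. Let $\Pi$ denote pointwise truncation to $[0,M]$.

### The original algorithm works at every time

**Theorem 1.** *Let $T_0>0$ be arbitrary and $T\ge T_0$. Assume $(C_0)$ and take $v_h=I_hv$. Let $\|g_\delta-g\|_{L^\infty}\le\delta$ and $\psi\in L^2(\Omega)$, and put*
$$
Kq=\Pi\Big(\frac{f-D(q)+\psi}{g_\delta}\Big),\qquad \varepsilon=\delta+\|\psi-\Delta g\|+h+\frac\tau T.
$$
*There are constants $\varepsilon_0,C,\theta$, depending also on $T_0$, with the following property. If $\varepsilon\le\varepsilon_0$, then $K$ has a unique fixed point $q^*\in Q$, and for every $q_0\in Q$,*
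$$
\|K^nq_0-q^*\|\le C\theta^n,\qquad \|q^*-q^\dagger\|\le C\varepsilon.
$$

Under the hypotheses of [1], the discrete Laplacian $\psi=\psi_h$ used there satisfies $\|\psi_h-\Delta g\|\le C(\delta h^{-2}+h)$ [1, Lemma 4.10]. So (1.1) holds for every $T>0$ once its right side is small.

### Sharp stability, uniformly in time

Proposition 6 below provides times $0<T_*<T^*$, determined by $\Omega,\alpha,M,v,f$. Call $(q^\dagger,T)$ **admissible** if $(C_\mu)$ holds or $T\notin(T_*,T^*)$. Under the hypotheses of [1], every pair is admissible.

**Theorem 2.** *If $(q^\dagger,T)$ is admissible, then for all $q\in Q$,*
$$
c\|q-q^\dagger\|\le\|u(T;q)-g\|_{H^2}+T^{-\alpha}\|u(T;q)-g\|\le C\|q-q^\dagger\|.
$$

### An optimal algorithm

Define the shift
$$
\sigma=\begin{cases}\Gamma(1+\alpha)T^{-\alpha},&T\le T_*,\\ -\mu,&T_*<T<T^*,\\ 0,&T\ge T^*.\end{cases}\tag{2.2}
$$
Note that $|\sigma|\le C\kappa$.

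Take a shape-regular, quasi-uniform simplicial mesh of size $H$. Let $V_H$ consist of the discontinuous piecewise polynomials of degree at most $k\ge0$, and let $P_H$ be the $L^2$ projection onto $V_H$. On each simplex, let $\beta$ be the square of the product of the barycentric coordinates. Let $\bar g$ be $g_\delta$ truncated to the a priori interval $[m_0,m_1]$ of Lemma 5.

Use (2.1) with $v_h=v$. Given $q_n\in Q$, find $\tilde q\in V_H$ such that
$$
(\bar g\tilde q,\beta\chi)=(\bar g,\Delta(\beta\chi))+\big(f-D(q_n)-\sigma(\bar g-U(q_n)),\beta\chi\big)\qquad(\chi\in V_H),\tag{2.3}
$$
and set $q_{n+1}=\Pi\tilde q$. One step costs one forward solve and one small positive definite system per simplex.

**Theorem 3.** *There is $c_0\in(0,1]$, independent of $T$, with the following property. Suppose that $(q^\dagger,T)$ is admissible, $\|g_\delta-g\|\le\delta$ and $\kappa H^2\le c_0$. Then for every $q_0\in Q$ and $n\ge0$,*
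$$
\|q_n-q^\dagger\|\le C\Big(\theta^n+\|q^\dagger-P_Hq^\dagger\|+\frac{\delta}{H^2}+\kappa h^2+\frac\tau T\Big).
$$

No smoothness or boundary information on $q^\dagger$ is required. For fixed $T$, $q^\dagger\in H^2$, $k=1$ and $H=h$, the limiting error is $O(\delta h^{-2}+h^2+\tau)$. This gives the rate $\delta^{1/2}$.

For $s,L>0$ let $Q_s=\{q\in Q:\|q\|_{H^s}\le L\}$. For $r\in\{2,\infty\}$ define the best worst-case error over all reconstruction maps $\mathcal A$:
$$
\mathcal E_r(\delta,T)=\inf_{\mathcal A}\sup\big\{\|\mathcal A(g_\delta)-q^\dagger\|:\ q^\dagger\in Q_s,\ \|g_\delta-u(T;q^\dagger)\|_{L^r}\le\delta\big\}.
$$

**Theorem 4.** *Let $T>0$ and $0<\delta\le1$, and suppose that $(q^\dagger,T)$ is admissible for all $q^\dagger\in Q_s$. Then, with constants depending also on $s$ and $L$,*
$$
\mathcal E_r(\delta,T)\asymp\min\big\{1,\ \delta^{s/(s+2)}+\delta T^{-\alpha}\big\},\qquad r=2,\infty.
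$$
*The iteration (2.3) attains this bound.*

So the obstruction at short times is an amplification of the noise by $T^{-\alpha}$. This is consistent with the observation in [1] that, at $T=10^{-4}$, reconstruction succeeds for $\alpha=1/4$ but fails for larger $\alpha$.

**Scope and credit.** For $\alpha=1$ and one fixed $T$, stability under monotonicity is classical [4]. What is new in Theorem 2 is the global two-sided estimate, uniform in $T$, for every $\alpha\in(0,1]$. I do not know whether $(C_\mu)$ can also be dropped for $T_*<T<T^*$.

The positivity argument, including the shift $\mu$, is in the tradition of [4, 5, 6]. I combine it with the Doeblin–Fortet device of adding a strong and a weak norm. Updates driven by the data residual appear in [8]. Bubble functions are borrowed from a posteriori error analysis, the contour method from [9], and the use of entropy for lower bounds from Mandache [10].

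## 3. The forward problem

Let $A_q=-\Delta+q$, with domain $H^2\cap H_0^1$, and let $R_q(\zeta)=(\zeta+A_q)^{-1}$. We have $A_q\ge\lambda$ and $\|\nabla y\|\le\|A_q^{1/2}y\|$. By convexity of $\Omega$, $\|y\|_{H^2}\le C\|A_qy\|$. Since $d\le3$, $H^2\subset L^\infty$ and $H^1\subset L^6$.

We use two standard facts.

* The kernel of $e^{-tA_q}$ is nonnegative and bounded by that of $e^{-tA_0}$, which is bounded by the Gaussian heat kernel [11]. Hence $e^{-tA_q}$ is a contraction on $L^\infty$, and
$$\|e^{-tA_q}\|_{L^2\to L^\infty}\le Ct^{-d/4}e^{-\lambda t/2}\le C\min(t^{-d/4},t^{-3/2}).$$
* The Mittag-Leffler function $e_\alpha(x):=E_\alpha(-x)$ equals $\int e^{-x\xi}\,d\nu(\xi)$ for a probability measure $\nu$ on $(0,\infty)$. Its moments are $\int\xi^a\,d\nu=\Gamma(1+a)/\Gamma(1+\alpha a)$ for $a>-1$ [12]. For $\alpha=1$, $\nu$ is the point mass at $1$.

In particular, for $x>0$,
$$
0<e_\alpha(x)<1,\qquad e_\alpha(x)\le Cx^{-1/2},\qquad 1-e_\alpha(x)\le x/\Gamma(1+\alpha).\tag{3.1}
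$$
Define $F_q(t)=e_\alpha(t^\alpha A_q)$ and $W_q(t)=A_q^{-1}(I-F_q(t))$. Their Laplace transforms are $z^{\alpha-1}R_q(z^\alpha)$ and $z^{-1}R_q(z^\alpha)$. With $r_q=f+\Delta v-qv$, the solution is given by
$$
u(t;q)=v+W_q(t)r_q,\qquad \partial_t^\alpha u(t;q)=F_q(t)r_q.\tag{3.2}
$$

The formulas
$$
F_q(t)=\int e^{-\xi t^\alpha A_q}\,d\nu,\qquad W_q'(t)=\alpha t^{\alpha-1}\int\xi\, e^{-\xi t^\alpha A_q}\,d\nu
$$
show that these operators preserve positivity and are dominated by $F_0(t)$ and $W_0'(t)$ respectively. With $\gamma=\alpha(1-d/4)>0$, they also give
$$
\|W_q'(t)\|_{L^\infty\to L^\infty}\le Ct^{\alpha-1},\qquad \|W_q'(t)\|_{L^2\to L^\infty}\le C\omega(t),\quad \omega(t):=\min(t^{\gamma-1},t^{-1-\alpha/2}).\tag{3.3}
$$
Note that $\omega\in L^1(0,\infty)$ and $\omega(t)\le1/t$. By (3.1) and the spectral theorem, for $0<t\le T$,
$$
\|F_q(t)\|+\|A_qW_q(t)\|+t^{\alpha/2}\|A_q^{1/2}F_q(t)\|+\kappa\|W_q(t)\|+\kappa^{1/2}\|A_q^{1/2}W_q(t)\|\le C.\tag{3.4}
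$$

From now on, $\rho(t)=u(t;q^\dagger)$.

**Lemma 5.** *There are constants $0<m_0\le m_1$ such that for all $t>0$,*
$$m_0\le\rho(t)\le m_1,\qquad\|\rho(t)\|_{H^2}\le C,\qquad\|\rho'(t)\|_{L^\infty}\le C\omega(t).$$
*If $(C_\mu)$ holds, then also $\partial_t^\alpha\rho+\mu\rho\ge0$.*

*Proof.* The upper bounds follow from (3.2)–(3.4) and the integrability of $\omega$.

Let $V(t)=v+\int_0^te^{-sA_{q^\dagger}}r_{q^\dagger}\,ds$ be the solution for $\alpha=1$. By (3.2),
$$\rho(t)=\int V(\xi t^\alpha)\,d\nu,\qquad\partial_t^\alpha\rho(t)=\int V'(\xi t^\alpha)\,d\nu.$$
So it suffices to prove that $V\ge m_0$ and $V'+\mu V\ge0$.

The function $\underline V(x)=(\min v)\exp\big(\sqrt M(x_1-\max_{\overline\Omega}x_1)\big)$ satisfies $\underline V\le v$ and $(-\Delta+q^\dagger)\underline V\le0\le f$. The weak parabolic maximum principle gives
$$V\ge\underline V\ge m_0:=(\min v)\,e^{-\sqrt M\operatorname{diam}\Omega}.$$
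The function $V'+\mu V$ is a weak solution of the same parabolic equation, with source $\mu f$, boundary value $\mu v$ and initial value $r_{q^\dagger}+\mu v$. Under $(C_\mu)$ all three are nonnegative, so $V'+\mu V\ge0$. ∎

For $q\in Q$ and an arbitrary $p\in L^\infty$, define
$$
\begin{aligned}
S_qp&=W_q(T)(pv)+\int_0^TW_q(T-s)\big(p\rho'(s)\big)\,ds,\\
B_qp&=F_q(T)(pv)+\int_0^TF_q(T-s)\big(p\rho'(s)\big)\,ds.
\end{aligned}\tag{3.5}
$$
These operators have the alternative forms
$$
\begin{aligned}
S_qp&=\int_0^TW_q'(T-s)\big(p\rho(s)\big)\,ds,\\
B_qp&=F_q(T)(pv)+\int_0^TW_q'(T-s)\big(p\,\partial_s^\alpha\rho(s)\big)\,ds.
\end{aligned}\tag{3.6}
$$
The first is an integration by parts. For the second, the two convolutions are continuous in $T$ and have the same Laplace transform, namely $z^{\alpha-1}R_q(z^\alpha)\big[pR_{q^\dagger}(z^\alpha)r_{q^\dagger}\big]$.

Since $A_qW_q=I-F_q$, (3.5) gives
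$$
gp=A_qS_qp+B_qp.\tag{3.7}
$$
From (3.4), (3.5) and Lemma 5,
$$
\|B_qp\|+\|A_qS_qp\|+\kappa\|S_qp\|+\kappa^{1/2}\|\nabla S_qp\|+T^{\alpha/2}\|\nabla B_qp\|\le C\|p\|,\tag{3.8}
$$
and both $B_qp$ and $S_qp$ lie in $H_0^1$. For the last term in (3.8) we used $\int_0^T(T-s)^{-\alpha/2}\omega(s)\,ds\le CT^{-\alpha/2}$. To see this, use $\omega\in L^1$ on $(0,T/2)$ and $\omega\le2/T$ on $(T/2,T)$.

Now take $p=q-q^\dagger$. The difference $w=\rho-u(\cdot\,;q)$ solves $\partial_t^\alpha w+A_qw=p\rho$ with $w(0)=0$. Duhamel's formula gives $w(T)=S_qp$, and then (3.7) gives $\partial_t^\alpha w(T)=B_qp$. Since $f+\Delta g=\partial_t^\alpha\rho(T)+q^\dagger g$, we obtain for every real $\sigma$
$$
f+\Delta g-\partial_t^\alpha u(T;q)-\sigma\big(g-u(T;q)\big)=gq^\dagger+(B_q-\sigma S_q)(q-q^\dagger).\tag{3.9}
$$

## 4. The contraction estimate and stability

For $\Lambda\ge0$ define
$$
\|p\|_*=\|gp\|+\Lambda\int_\Omega g|p|\varphi\,dx.
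$$
For bounded $\Lambda$, this norm is equivalent to the $L^2$ norm, uniformly in $T$ and $q^\dagger$. It is also monotone: $|p_1|\le|p_2|$ implies $\|p_1\|_*\le\|p_2\|_*$. Hence $\Pi$ is nonexpansive in this norm.

**Proposition 6.** *There are times $0<T_*<T^*$ such that, in each case below, there are constants $\Lambda\ge0$ and $\theta<1$ with*
$$
\|g^{-1}(B_q-\sigma S_q)p\|_*\le\theta\|p\|_*\qquad(q\in Q,\ p\in L^\infty).\tag{4.1}
$$

* (a) *$T\le T_*$ and $\sigma=\Gamma(1+\alpha)T^{-\alpha}$.*
* (b) *$T\ge T^*$ and $\sigma=0$.*
* (c) *$(C_\mu)$ holds, $T\ge T_0$ and $\sigma=-\mu$. Here $T_0>0$ is arbitrary, and $\Lambda,\theta$ depend on it.*

*Taking $T_0=T_*$ in (c), we see that (4.1) holds uniformly over all admissible pairs with the shift (2.2).*

*Proof.* Write $Y=(B_q-\sigma S_q)p$.

(a) We have $F_q(T)-\sigma W_q(T)=\Phi(T^\alpha A_q)$, where
$$
\Phi(x)=e_\alpha(x)-\Gamma(1+\alpha)\frac{1-e_\alpha(x)}x.
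$$
By (3.1), $\Phi(x)$ is the difference of two numbers in $(0,1]$. Both tend to $1$ as $x\to0$ and to $0$ as $x\to\infty$. By continuity, $\theta_0:=\sup_{x>0}|\Phi(x)|<1$.

For $t\le T$, the operators $F_q(t)$ and $\sigma W_q(t)$ are functions of $A_q$ with values in $[0,1]$. Their difference therefore has norm at most $1$. Also,
$$\|g-v\|_{L^\infty}\le\int_0^T\|\rho'\|_{L^\infty}\,ds\le CT^\gamma.$$
So (3.5) gives
$$
\|Y\|\le\theta_0\|pv\|+CT^\gamma\|p\|\le(\theta_0+CT^\gamma)\|gp\|.
$$
Take $\Lambda=0$ and $T_*$ small.

(b) Poincaré's inequality and (3.8) give $\|Y\|\le CT^{-\alpha/2}\|gp\|$. Take $\Lambda=0$ and $T^*$ large.

(c) *Step 1: contraction in a weighted $L^1$ norm.* By (3.6),
$$
Y=F_q(T)(pv)+\int_0^TW_q'(T-s)\big(p\,(\partial_s^\alpha\rho+\mu\rho)(s)\big)\,ds.
$$
Let $B_0,S_0$ be the operators (3.5) with $q=0$ and the same $\rho$. Lemma 5, domination and (3.7) give
$$
|Y|\le(B_0+\mu S_0)|p|=g|p|-(A_0-\mu)S_0|p|.
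$$
Testing with $\varphi$ yields
$$\int|Y|\varphi\le\int g|p|\varphi-(\lambda-\mu)(S_0|p|,\varphi).$$
By (3.6), $S_0|p|\ge m_0W_0(T)|p|$. Moreover $W_0(T)\varphi=\lambda^{-1}(1-e_\alpha(\lambda T^\alpha))\varphi$, and $e_\alpha$ is decreasing. Therefore
$$
\int|Y|\varphi\le\theta_1\int g|p|\varphi,\qquad
\theta_1=1-\Big(1-\frac\mu\lambda\Big)\frac{m_0}{m_1}\big(1-e_\alpha(\lambda T_0^\alpha)\big)\in(0,1).\tag{4.2}
$$

*Step 2: passage to $L^2$.* For every $\eta>0$ there is $C_\eta$ such that
$$
\|y\|\le\eta\|\nabla y\|+C_\eta\int|y|\varphi\qquad(y\in H_0^1).
$$
Otherwise there would be a sequence with $\|y_n\|=1$, $\|\nabla y_n\|\le1/\eta$ and $\int|y_n|\varphi\to0$. By Rellich's theorem a subsequence would converge in $L^2$ to some $y$ with $\|y\|=1$ and $\int|y|\varphi=0$, which is impossible.

By (3.8), $\|\nabla Y\|\le C_1\|gp\|$, with $C_1$ depending on $T_0$. Taking $\eta=1/(2C_1)$ and using (4.2), we get
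$$
\|Y\|\le\tfrac12\|gp\|+C_\eta\int g|p|\varphi.
$$
Add $\Lambda$ times (4.2), with $\Lambda=2C_\eta/(1-\theta_1)$. This proves (4.1) with $\theta=(1+\theta_1)/2$. ∎

**Proof of Theorem 2.** Let $p=q-q^\dagger$, so that $g-u(T;q)=S_qp$. The upper bound follows from (3.8) and elliptic regularity.

For the lower bound, take $\sigma$ from (2.2) and write (3.7) as
$$p=g^{-1}(A_q+\sigma)S_qp+g^{-1}(B_q-\sigma S_q)p.$$
Then (4.1) gives
$$
(1-\theta)\|p\|_*\le C\|(A_q+\sigma)S_qp\|\le C\big(\|S_qp\|_{H^2}+T^{-\alpha}\|S_qp\|\big).\qquad∎
$$

## 5. The discrete forward problem

The scheme (2.1) need not satisfy a maximum principle. The next lemma lets us transfer (4.1) to it by approximation.

**Lemma 7.** *For $q\in Q$,*
$$
\|D(q)-\partial_t^\alpha u(T;q)\|+\kappa\|U(q)-u(T;q)\|\le C\big(\kappa h^2+\kappa\|v-v_h\|_{H^1}+N^{-1}\big).\tag{5.1}
$$
*For $q_1,q_2\in Q$ and $p=q_1-q_2$,*
$$
\|D(q_2)-D(q_1)-B_{q_1}p\|\le C\big(\kappa(h+\|q_2-q^\dagger\|)^{1/4}+N^{-1}\big)\|p\|.\tag{5.2}
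$$

*Proof. Step 1: contour formulas.* Let $\mathcal C$ consist of the arc $|z|=1$, $|\arg z|\le3\pi/4$, and the two rays $\arg z=\pm3\pi/4$, $|z|\ge1$. Orient it from the lower ray to the upper ray. Put $\zeta=T^{-\alpha}z^\alpha$. On $\mathcal C$,
$$
|\zeta+x|\ge c(|\zeta|+x)\quad(x\ge0),\qquad T^{-\alpha}\le|\zeta|\le T^{-\alpha}|z|.\tag{5.3}
$$
Set $\pi_N(z)=(1-z/N)^{-N}$ and $\pi_\infty(z)=e^z$, and write
$$
\langle\Psi\rangle_N=\frac1{2\pi i}\int_{\mathcal C}\pi_N(z)\Psi(z)\frac{dz}z .
$$
Let $y_q=R_q(\zeta)r_q$ and $Z=v+y_{q^\dagger}$. Laplace inversion in (3.2) and (3.5) gives
$$
u(T;q)=v+\langle y_q\rangle_\infty,\qquad\partial_t^\alpha u(T;q)=\langle\zeta y_q\rangle_\infty,\qquad B_qp=\langle\zeta R_q(\zeta)(pZ)\rangle_\infty.\tag{5.4}
$$

Let $A_{q,h}$ be the operator of the form $a_q$ on $X_h$. Let $P_h$ be the $L^2$ projection onto $X_h$, and let $R_{q,h}(\zeta)=(\zeta+A_{q,h})^{-1}P_h$. Define $d_{q,h}\in X_h$ by $a_q(d_{q,h},\chi)=a_q(v-v_h,\chi)$ for all $\chi\in X_h$. Then
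$$\|d_{q,h}\|_{H^1}\le C\|v-v_h\|_{H^1}\le Ch,$$
and (2.1) reads
$$\bar\partial_\tau^\alpha y^n+A_{q,h}y^n=r_{q,h}:=P_hr_q+A_{q,h}d_{q,h}.$$
Its generating function is
$$
\sum_ny^n\xi^n=\frac\xi{1-\xi}R_{q,h}\big(\tau^{-\alpha}(1-\xi)^\alpha\big)r_{q,h}.
$$
Apply Cauchy's formula, substitute $\xi=1-z/N$, and deform the resulting clockwise circle around $z=N$ into $\mathcal C$. The deformation is allowed because the integrands are $O(|z|^{-N-1})$. With $y_{q,h}=R_{q,h}(\zeta)r_{q,h}$, we obtain
$$
U(q)=v_h+\langle y_{q,h}\rangle_N,\qquad D(q)=\langle\zeta y_{q,h}\rangle_N.\tag{5.5}
$$

*Step 2: time error.* We claim that
$$
\int_{\mathcal C}|\pi_N-\pi_\infty|\,|dz|\le\frac CN,\qquad\text{and hence}\qquad\int_{\mathcal C}|\pi_N|\,|dz|\le C.\tag{5.6}
$$
On the arc, $\pi_N(z)=e^{z+O(1/N)}$. On the rays, put $a=e^{z/N}$ and $b=(1-z/N)^{-1}$. Then $|a-b|\le C|z|^2/N^2$ and $|a|,|b|\le(1+|z|/(\sqrt2N))^{-1}$. Since $N-1\ge4$, Bernoulli's inequality gives
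$$
|a^N-b^N|\le\frac{C|z|^2}N\Big(1+\frac{|z|}{\sqrt2N}\Big)^{-(N-1)}\le\frac{C|z|^2}{N(1+|z|/8)^4}.
$$
This proves (5.6).

*Step 3: space error.* The operators $J=A_q^{-1}$ and $J_h=A_{q,h}^{-1}P_h$ are nonnegative and self-adjoint on $L^2$. The Aubin–Nitsche estimate gives $\|J-J_h\|\le Ch^2$, uniformly in $q\in Q$. The identity
$$R_q(\zeta)-R_{q,h}(\zeta)=(I+\zeta J)^{-1}(J-J_h)(I+\zeta J_h)^{-1}$$
and (5.3) then yield
$$
\|R_q(\zeta)-R_{q,h}(\zeta)\|\le Ch^2,\qquad\|y_q-y_{q,h}\|\le C(h^2+\|v-v_h\|_{H^1}).\tag{5.7}
$$
By (5.3) we also have $(|\zeta|+\kappa)\|y_q\|\le C$ and $|\zeta/z|\le\kappa$. Subtracting (5.4) from (5.5) and using (5.6) and (5.7) proves (5.1).

*Step 4: differences.* Put $Z_h=v_h+y_{q_2,h}$. Subtracting the resolvent equations gives
$$
y_{q_2,h}-y_{q_1,h}=R_{q_1,h}(\zeta)(pZ_h),\qquad y_{q^\dagger}-y_{q_2}=R_{q_2}(\zeta)\big((q_2-q^\dagger)Z\big).
$$
By (5.3), $\|Z\|_{H^2}+\|Z_h\|_{H^1}\le C$. In particular $Z$ is bounded in $L^\infty$. The second identity and (5.7) then give $\|Z-Z_h\|\le C(h+\|q_2-q^\dagger\|)$. Interpolating between $L^2$ and $L^6$,
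$$
\|Z-Z_h\|_{L^4}\le C(h+\|q_2-q^\dagger\|)^{1/4}.
$$
The operators $R_{q,h}(\zeta)$ are uniformly bounded from $L^2$ to $H_0^1\subset L^4$. By duality they are uniformly bounded from $L^{4/3}$ to $L^2$. Consequently,
$$
\|R_{q_1,h}(\zeta)(pZ_h)-R_{q_1}(\zeta)(pZ)\|\le C\big(\|Z-Z_h\|_{L^4}+h^2\big)\|p\|.
$$
Finally, $\|\zeta R_{q_1}(\zeta)(pZ)\|\le C\|p\|$. Now (5.2) follows from (5.4)–(5.6). ∎

## 6. Proof of Theorem 1

Constants in this section may depend on $T_0$, so $\kappa\le C$. Use the norm of Proposition 6(c) with $\mu=0$. Take $\varepsilon_0\le\min(1,m_0/2)$, so that $g_\delta\ge m_0/2$.

By (3.9) with $\sigma=0$, together with (3.8) and (5.1),
$$
\Big\|\frac{f-D(q)+\psi}{g_\delta}-q^\dagger-g^{-1}B_q(q-q^\dagger)\Big\|\le C\varepsilon\qquad(q\in Q).
$$
Since $\Pi$ is nonexpansive and fixes $q^\dagger$, (4.1) gives
$$
\|Kq-q^\dagger\|_*\le\theta\|q-q^\dagger\|_*+C_2\varepsilon.\tag{6.1}
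$$

Let $\mathcal B=\{q\in Q:\|q-q^\dagger\|_*\le\eta\}$, a closed subset of $L^2$. We have the pointwise bound
$$|Kq_1-Kq_2|\le(1+2\delta/m_0)\,g^{-1}|D(q_2)-D(q_1)|.$$
For $q_1,q_2\in\mathcal B$, (5.2) and (4.1) therefore give
$$
\|Kq_1-Kq_2\|_*\le(1+2\varepsilon/m_0)\big(\theta+C(\varepsilon+\eta)^{1/4}\big)\|q_1-q_2\|_*.
$$
Choose $\eta$, and then $\varepsilon_0$, so small that this factor is at most $(1+\theta)/2$ and $C_2\varepsilon_0\le(1-\theta)\eta/2$.

By (6.1), $K$ maps $\mathcal B$ into itself. It is a contraction there, so it has a unique fixed point $q^*\in\mathcal B$. Also by (6.1), every $q_0\in Q$ satisfies
$$\|K^nq_0-q^\dagger\|_*\le C\theta^n+\eta/2.$$
Thus every orbit enters $\mathcal B$ within a bounded number of steps, and then converges to $q^*$ with ratio $(1+\theta)/2$. This proves geometric convergence and uniqueness in $Q$. Taking $q=q^*$ in (6.1) gives $\|q^*-q^\dagger\|_*\le C_2\varepsilon/(1-\theta)$. ∎

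## 7. Proof of Theorem 3

For $\chi\in V_H$, the function $\beta\chi$ vanishes together with its gradient on all faces of the mesh. Hence $\beta\chi\in H_0^2(\Omega)$, and $(\Delta g,\beta\chi)=(g,\Delta(\beta\chi))$. Scaling to a reference simplex gives
$$
c\|\chi\|^2\le(\beta\chi,\chi),\qquad\|\Delta(\beta\chi)\|+\|\chi\|_{L^\infty}\le CH^{-2}\|\chi\|.\tag{7.1}
$$
Here we used $H\le1$ and $d/2\le2$. Since $\bar g\ge m_0$, (2.3) is uniquely solvable. Since $m_0\le g\le m_1$, we also have $\|\bar g-g\|\le\delta$.

Write $q=q_n$ and $p=q-q^\dagger$, and put
$$Y=(B_q-\sigma S_q)p,\qquad\hat q=q^\dagger+Y/g,\qquad\varepsilon=\delta H^{-2}+\kappa h^2+N^{-1}.$$
By (4.1), $\|\hat q-q^\dagger\|_*\le\theta\|p\|_*$. In particular $\|\hat q\|\le C$.

Test (3.9) with $\beta\chi$ and subtract the result from (2.3). This gives
$$
\begin{aligned}
(\bar g(\tilde q-\hat q),\beta\chi)={}&((g-\bar g)\hat q,\beta\chi)+(\bar g-g,\Delta(\beta\chi)-\sigma\beta\chi)\\
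&+\big(\partial_t^\alpha u(T;q)-D(q)+\sigma(U(q)-u(T;q)),\beta\chi\big).
\end{aligned}
$$
By (7.1), (5.1) and $|\sigma|\le C\kappa\le CH^{-2}$, the right side is at most $C\varepsilon\|\chi\|$. For $\chi=\tilde q-P_H\hat q$, it follows that
$$
c\|\chi\|^2\le(\bar g\chi,\beta\chi)\le C\big(\varepsilon+\|\hat q-P_H\hat q\|\big)\|\chi\|.
$$
Hence
$$
\|\tilde q-\hat q\|\le C\big(\varepsilon+\|q^\dagger-P_Hq^\dagger\|+\|(I-P_H)(Y/g)\|\big).\tag{7.2}
$$

Since $Y\in H_0^1$, Lemma 5 and (3.8) give
$$
\|\nabla(Y/g)\|\le C\big(\|\nabla Y\|+\|Y\|_{L^4}\|\nabla g\|_{L^4}\big)\le C\|\nabla Y\|\le C\kappa^{1/2}\|p\|.
$$
By Poincaré's inequality on each simplex, the last term in (7.2) is at most $CH\kappa^{1/2}\|p\|$. Therefore
$$
\|q_{n+1}-q^\dagger\|_*\le\|\tilde q-q^\dagger\|_*\le\big(\theta+C_3H\kappa^{1/2}\big)\|q_n-q^\dagger\|_*+C\big(\varepsilon+\|q^\dagger-P_Hq^\dagger\|\big).
$$
Choose $c_0\le1$ with $C_3\sqrt{c_0}\le(1-\theta)/2$. Iterating proves the theorem, with ratio $(1+\theta)/2$. ∎

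## 8. Proof of Theorem 4

Since $\|y\|\le|\Omega|^{1/2}\|y\|_{L^\infty}$, it suffices to prove the upper bound for $r=2$ and the lower bound for $r=\infty$. Multiplying $\delta$ by a fixed factor changes only the constants.

**Upper bound.** Take $k+1\ge s$, so that $\|q^\dagger-P_Hq^\dagger\|\le CH^s$ on $Q_s$. Choose $H$ comparable to, and not larger than,
$$\min\{\delta^{1/(s+2)},(c_0/\kappa)^{1/2}\}.$$
Then
$$
H^s+\delta H^{-2}\le C(\delta^{s/(s+2)}+\kappa\delta)\le C(\delta^{s/(s+2)}+\delta T^{-\alpha}).
$$
Choose $h,N,n$ so that $\kappa h^2$, $N^{-1}$ and $\theta^n$ are at most $\delta^{s/(s+2)}$, and apply Theorem 3. This takes $n=O(1+|\log\delta|)$ iterations, uniformly in $T$. The error is also at most $M|\Omega|^{1/2}$, which accounts for the minimum with $1$.

**Lower bound.** Suppose $q,q'\in Q_s$ satisfy $\|u(T;q)-u(T;q')\|_{L^\infty}\le\delta$. Then the datum $u(T;q)$ is compatible with both potentials, so
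$$
\mathcal E_\infty(\delta,T)\ge\tfrac12\|q-q'\|.\tag{8.1}
$$
We construct two such pairs.

*First pair.* Take the constant potentials $0$ and $a$. By (3.6), (3.3) and Lemma 5,
$$\|u(T;0)-u(T;a)\|_{L^\infty}\le CaT^\alpha.$$
Let $a=c\min(1,\delta T^{-\alpha})$ with $c$ small. Then $a\in Q_s$, and (8.1) gives
$$
\mathcal E_\infty(\delta,T)\ge c\min(1,\delta T^{-\alpha}).\tag{8.2}
$$

*Second pair.* We use two classical results.

* For $d\le3$ and $n\ge1$, the unit ball of $H^2(\Omega)$ can be covered by $2^n$ balls of $L^\infty(\Omega)$ of radius $Cn^{-2/d}$. This is the Birman–Solomyak entropy bound [13], applied after extension to a cube.
* For $m\ge8$, the set $\{0,1\}^m$ contains more than $2^{m/8}$ points with pairwise Hamming distances at least $m/8$. This is the Varshamov–Gilbert bound [14, Lemma 2.9].

Fix a cube in $\Omega$ and a nonzero smooth bump supported in its interior, with values in $[0,1]$. For an integer $j\ge8$, divide the cube into $m=j^d$ equal subcubes. Let $\phi_1,\dots,\phi_m$ be the rescaled bumps on them. For $\iota$ in a Varshamov–Gilbert set, put
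$$
q_\iota=c_1j^{-s}\sum_{i=1}^m\iota_i\phi_i.
$$
Scaling gives $\|q_\iota\|_{H^\ell}\le C_\ell c_1j^{\ell-s}$ for integers $\ell\ge0$. Interpolation gives the same bound for $\ell=s$. So $q_\iota\in Q_s$ for a small fixed $c_1$. Moreover,
$$\|q_\iota-q_{\iota'}\|\ge cj^{-s}\qquad(\iota\ne\iota').$$

By the upper bound in Theorem 2, all the functions $u(T;q_\iota)-u(T;0)$ lie in an $H^2$ ball of radius $Cj^{-s}$, uniformly in $T$. Cover this ball by $2^{\lfloor m/8\rfloor}$ balls of $L^\infty$ of radius $Cj^{-s-2}$. There are more indices than balls, so some pair $\iota\ne\iota'$ satisfies
$$
\|u(T;q_\iota)-u(T;q_{\iota'})\|_{L^\infty}\le C_4j^{-s-2}.
$$
Let $j\ge8$ be the least integer with $C_4j^{-s-2}\le\delta$. Then $j\le C\delta^{-1/(s+2)}$, and (8.1) gives
$$\mathcal E_\infty(\delta,T)\ge c\,\delta^{s/(s+2)}.$$
Together with (8.2), this proves the theorem. ∎

## References

1. Z. Zhang, Z. Zhang, Z. Zhou, *Identification of potential in diffusion equations from terminal observation: analysis and discrete approximation*, SIAM J. Numer. Anal. 60 (2022); arXiv:2201.01563.
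2. X. Wu, J. Yang, Z. Zhou, *Numerical analysis of simultaneous reconstruction of initial condition and potential in subdiffusion*, arXiv:2509.15633.
3. Z. Li, C. Sun, X. Zheng, *Analysis and approximation for inverse potential problem of space-dependent variable-exponent sub-diffusion in heterogeneous medium*, arXiv:2610.24531.
4. V. Isakov, *Inverse parabolic problems with the final overdetermination*, Comm. Pure Appl. Math. 44 (1991), 185–209.
5. A. I. Prilepko, A. B. Kostin, *Estimation of the spectral radius of an operator and the solvability of inverse problems for evolution equations*, Mat. Zametki 53 (1993), 89–94.
6. N. Kinash, J. Janno, *Inverse problems for a generalized subdiffusion equation with final overdetermination*, Math. Model. Anal. 24 (2019), 236–262.
7. M. Choulli, M. Yamamoto, *An inverse parabolic problem with non-zero initial condition*, Inverse Problems 13 (1997), 19–27.
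8. B. Jin, Z. Zhou, *An inverse potential problem for subdiffusion: stability and reconstruction*, Inverse Problems 37 (2021), 015006.
9. C. Lubich, I. H. Sloan, V. Thomée, *Nonsmooth data error estimates for approximations of an evolution equation with a positive-type memory term*, Math. Comp. 65 (1996), 1–17.
10. N. Mandache, *Exponential instability in an inverse problem for the Schrödinger equation*, Inverse Problems 17 (2001), 1435–1444.
11. E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.
12. F. Mainardi, A. Mura, G. Pagnini, *The M-Wright function in time-fractional diffusion processes: a tutorial survey*, Int. J. Differ. Equ. (2010), 104505.
13. M. Sh. Birman, M. Z. Solomyak, *Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$*, Mat. Sb. 73 (1967), 331–355.
14. A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.
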